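\documentclass[pra,twocolumn,amssymb,amsmath,aps]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}

\begin{document}

\title{Exactly Flat Chern Band for Photons in Cavity Arrays\\
Coupled through a Planar Microcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an array of cavities coupled to a common planar microcavity can give light an artificial gauge field of one flux quantum per cavity, with a band that is exactly flat, isolated, and of unit Chern number. All couplings are static, real and strictly local. Within coupled-mode theory, flatness is exact for ordered and disordered arrays, for any TE-TM splitting, and for an arbitrarily weak Zeeman splitting. The gap can equal the Zeeman splitting, which is the largest value possible. We derive the signatures of the band in the optical spectra and show that, in the presence of a Kerr medium, the bosonic Laughlin states are exact ground states.
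\end{abstract}

\maketitle

\section{Introduction}

The lowest Landau level of a charged particle is perfectly degenerate, is separated from all other states by a gap, and carries a unit Chern number. These properties, together with the analytic form of its wavefunctions, allow a short-range repulsion of any strength to select the Laughlin liquid as an exact ground state~\cite{Laughlin}. Reproducing them is a central goal of the work on artificial gauge fields.

Two theorems restrict the ways of doing so. A tight-binding lattice with hopping of finite range has no isolated, exactly flat Chern band~\cite{Chen}. A particle with a scalar mass in a bounded periodic potential has no flat band at all, by an argument of Thomas that applies unchanged to spin-dependent potentials~\cite{Thomas}. Accordingly, the Kapit-Mueller model needs prescribed complex hoppings at all distances~\cite{KM}, finite-range models with exactly flat topological bands are gapless~\cite{critical}, and optical flux lattices for atoms become exactly flat only at infinite light-atom coupling~\cite{OFL}. The chiral model of twisted bilayer graphene avoids both theorems by means of a periodic non-Abelian gauge field of special strength~\cite{TKV}.

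For light, Umucal\i lar and Carusotto proposed to obtain a gauge field from the polarization, either with phase elements placed between cavities or with a polarization texture in a planar microcavity~\cite{UC}. Their first scheme leads to a Hofstadter lattice. Their second one relies on polarization splittings strong enough for adiabatic following. Gauge fields and Chern bands have since been proposed or realized in ring-resonator and modulated lattices~\cite{rings}, in micropillar arrays~\cite{pillars}, and in lattices that combine Zeeman and TE-TM splittings~\cite{polTI}; see Ref.~\cite{Ozawa} for a review. The Chern bands of these lattices are dispersive, and the Landau levels of strained photonic crystals are flat only approximately~\cite{strain}. Degenerate Landau levels, and Laughlin states of two photons, have been obtained with a single twisted free-space resonator~\cite{Schine}.

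Here we construct cavity arrays with an isolated Chern band of zero width. To our knowledge, they are the first static arrays with strictly local couplings that have this property. No tunneling phase is engineered and no adiabatic approximation is made: time reversal is broken only by a uniform Zeeman splitting, which may be arbitrarily weak. The cavities need not form a lattice and need not be identical. The gap is bounded from below in closed form, and it can reach the largest value that any structure with the same Zeeman splitting can have.

The idea is to let the cavities communicate only through a planar mode at its cutoff frequency. At that frequency, every circularly polarized field that depends analytically on $z=x+iy$ is a solution of the planar wave equation. A radially or azimuthally polarized cavity does not couple to such fields, but can act as the source of a pole $1/z$. A suitably tuned cavity therefore adds one state to a degenerate level, as a flux quantum does in the Aharonov-Casher problem~\cite{AC}. The closest earlier work that we know is the heavy-fermion model of moir\'e heterostructures of Liu {\em et al.}~\cite{Liu}. There, a localized orbital is coupled to a parabolic band by a term linear in $k_x+ik_y$, and at one detuning the Hamiltonian is a perfect square with a flat band. We use the same algebraic mechanism. Their exact statement concerns a $2\times2$ long-wavelength model with a momentum cutoff, whereas ours holds for cavities of finite size at arbitrary positions, with all planar momenta and both polarizations included. A winding coupling to a planar mode also underlies the topological polaritons of Ref.~\cite{Karzig}.

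The first configuration, described in Sec.~\ref{sec:first}, uses two modes per cavity and attains the optimal gap. The second, in Sec.~\ref{sec:second}, needs only one mode per cavity. Section~\ref{sec:observables} deals with the optical spectra and with interacting photons. The Appendix shows how the cavities can be made of waveguide loops, and proves that the band stays exactly flat when all the longitudinal modes of the loops are kept.

\section{The first scheme: array of two-mode cavities}
\label{sec:first}

Consider a planar microcavity with a set of small cavities, labeled by $j$, embedded in it. We set $\hbar=1$, measure energies from the cutoff of the $\sigma_+$ planar mode, and specify single-photon Hamiltonians by their expectation values. The planar mode has an in-plane envelope $\E(\rr)$, and cavity $j$ has two modes with amplitudes $b_{jL}$ and $b_{jT}$. Their circular components are
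\be
\psi_\pm=\frac{E_x\mp iE_y}{\sqrt2},\qquad
b_{j\pm}=\frac{b_{jL}\mp ib_{jT}}{\sqrt2}.
\ee
With $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the $L^2$ norm and scalar product, the coupled-mode Hamiltonian is
\bea
H&=&\alpha_L\|\nabla\cdot\E\|^2+\alpha_T\|\nabla\times\E\|^2+H_Z\nonumber\\
&&+\sum_{j}\sum_{\nu=L,T}\Big[\Omega_{j\nu}|b_{j\nu}|^2
+2\,\mathrm{Re}\,b_{j\nu}^*\langle\mathbf{t}_{j\nu},\E\rangle\Big],
\label{eq:H}\\
H_Z&=&\Delta\|\psi_-\|^2+\Delta'\sum_j|b_{j-}|^2 .
\eea
The coefficients $\alpha_{L,T}=1/2m_{L,T}$ contain the TM and TE photon masses, and $\alpha$ denotes the smaller of the two. The Zeeman splitting is $\Delta>0$ in the planar mode and $\Delta'$ in the cavities, with $0\le\Delta'\le\Delta$. The real coupling profiles $\mathbf{t}_{j\nu}(\rr)$ vanish outside cavity $j$. There is no direct hopping between cavities.

In a round cavity we take the $L$ mode to be radially polarized and the $T$ mode to be azimuthally polarized, as in ring resonators with angular gratings~\cite{Cai}. By symmetry, $\mathbf{t}_{jL}$ is then a gradient and $\mathbf{t}_{jT}$ is a rotated gradient. We require that they derive from the same real function $\rho_j$, which vanishes outside the cavity, and that the detunings be matched to it:
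\bea
\mathbf{t}_{jL}=\alpha_L\nabla\rho_j,&\quad&
\mathbf{t}_{jT}=\alpha_T\,\hat{\mathbf z}\times\nabla\rho_j,
\label{eq:profile}\\
\Omega_{jL}=\alpha_L\|\rho_j\|^2,&\quad&
\Omega_{jT}=\alpha_T\|\rho_j\|^2 .
\label{eq:tuning}
\eea
These conditions concern one cavity at a time and do not involve the positions. Roundness is not needed: the loops of the Appendix obey Eq.~(\ref{eq:profile}) whatever their shape.

We assume that each $\rho_j$ is Lipschitz continuous with $q_j=\int\rho_j\,d^2r\neq0$. We also assume that the sample can be divided into convex cells $V_j$, for instance Voronoi cells, each containing one cavity. Let $A_j$ be the area of $V_j$ and $\mu_j$ the lowest nonzero eigenvalue of its Neumann Laplacian. By the Payne-Weinberger inequality, $\mu_j\ge\pi^2/(\mathrm{diam}\,V_j)^2$~\cite{PW}. Each cavity is characterized by a filling fraction, a detuning and a coupling strength,
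\be
\eta_j=\frac{q_j^2}{A_j\|\rho_j\|^2},\quad
\Omega_j=\alpha\|\rho_j\|^2,\quad
t_j=\alpha\|\nabla\rho_j\| .
\ee
The sample is either a torus with $M$ cavities or the whole plane. In the latter case, these parameters and the cell diameters are assumed to be bounded above and away from zero.

The spectrum then has the following properties.

(i) $H\ge0$, and the zero-energy states are exactly the solutions of
\be
\psi_-=0,\quad b_{j-}=0,\quad \partial_+\psi_+=\sum_j\rho_j\,b_{j+},
\label{eq:zero}
\ee
where $\partial_\pm=\partial_x\pm i\partial_y$.

(ii) The rest of the spectrum lies at or above $\min(G,\Delta_*)>0$, with
\bea
G&=&\inf_j\ \eta_j\Big(\frac1{\Omega_j}+\frac1{\alpha\mu_j}\Big)^{-1},
\label{eq:G}\\
\Delta_*&=&\max\Big\{\Delta',\ \inf_j\frac{\Delta}{1+\Delta/\Omega_j+t_j^2/\Omega_j^2}\Big\}.
\label{eq:Dstar}
\eea

(iii) On a torus there are exactly $M$ zero-energy states for every twist of the boundary conditions, and their Chern number has $|\mathcal C|=1$. For a Bravais lattice they form one exactly flat Bloch band.

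(iv) If $\Delta'=\Delta\le G$, the gap equals $\Delta$. No reciprocal structure subject to a Zeeman splitting $\Delta$ has a wider gap with $\mathcal C\ne0$.

To verify (i), we insert Eqs.~(\ref{eq:profile}) and (\ref{eq:tuning}) in Eq.~(\ref{eq:H}) and integrate the coupling terms by parts. Since different $\rho_j$ do not overlap,
\bea
H&=&\alpha_L\Big\|\nabla\cdot\E-\sum_j\rho_jb_{jL}\Big\|^2\nonumber\\
&&+\,\alpha_T\Big\|\nabla\times\E-\sum_j\rho_jb_{jT}\Big\|^2+H_Z .
\eea
Define $X_\pm=\partial_\pm\psi_\pm-\sum_j\rho_jb_{j\pm}$. From the identity $\sqrt2\,\partial_\pm\psi_\pm=\nabla\cdot\E\mp i\nabla\times\E$ we obtain
\bea
H&=&\frac{\alpha_L}{2}\|X_++X_-\|^2+\frac{\alpha_T}{2}\|X_+-X_-\|^2+H_Z\nonumber\\
&\ge&\alpha\|X_+\|^2+\alpha\|X_-\|^2+H_Z .
\label{eq:square}
\eea
Hence the energy vanishes if and only if $X_+=X_-=0$ and $H_Z=0$. These conditions give $\psi_-=0$, and then $X_-=0$ gives $b_{j-}=0$. This is Eq.~(\ref{eq:zero}), in which the TE-TM splitting does not appear.

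For (ii), let $D$ be the operator that maps $(\psi_+,b_+)$ to $X_+$. Its adjoint maps a function $\varphi$ to $(-\partial_-\varphi,-\langle\rho_j,\varphi\rangle)$, so that
\be
\|D^\dagger\varphi\|^2=\sum_jN_j,\quad
N_j=\int_{V_j}|\nabla\varphi|^2+|\langle\rho_j,\varphi\rangle|^2 .
\ee
We work in one cell and drop the index $j$. Write $\varphi=\bar\varphi+\varphi'$ and $\rho=q/A+\rho'$, where $\bar\varphi$ is a constant and the primed functions have zero mean on the cell. Then $\|\rho'\|^2=(1-\eta)\|\rho\|^2$ and $\|\varphi'\|^2\le\|\nabla\varphi\|^2/\mu$. The Cauchy-Schwarz inequality applied to $q\bar\varphi=\langle\rho,\varphi\rangle-\langle\rho',\varphi'\rangle$ gives $q^2|\bar\varphi|^2\le(1+\|\rho'\|^2/\mu)N$. Therefore
\bea
\int_V|\varphi|^2&=&A|\bar\varphi|^2+\|\varphi'\|^2\nonumber\\
&\le&\Big[\frac{1}{\eta\|\rho\|^2}+\frac{1-\eta}{\eta\mu}+\frac1\mu\Big]N
\le\frac{\alpha N}{G}.
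\eea
Summing over the cells yields $\alpha DD^\dagger\ge G$. The operators $DD^\dagger$ and $D^\dagger D$ have the same nonzero spectrum, so
\be
\alpha\|X_+\|^2\ge G\,\|(\psi_+,b_+)\|^2
\quad\text{if }(\psi_+,b_+)\perp\ker D .
\label{eq:Dgap}
\ee

It remains to bound the $\sigma_-$ terms $\alpha\|X_-\|^2+H_Z$ in Eq.~(\ref{eq:square}). They are at least $\Delta'\|(\psi_-,b_-)\|^2$. For the second bound in Eq.~(\ref{eq:Dstar}), let $y_j$ be the components of $\psi_-$ on the orthonormal functions $\partial_+\rho_j/\|\nabla\rho_j\|$. Projecting $X_-$ on the functions $\rho_j$ gives
\be
\alpha\|X_-\|^2\ge\sum_j\frac{|t_jy_j+\Omega_jb_{j-}|^2}{\Omega_j}.
\ee
After adding $\Delta|y_j|^2$, the $j$th term is a $2\times2$ form in $(y_j,b_{j-})$ with determinant $\Delta\Omega_j$ and trace $\Omega_j+\Delta+t_j^2/\Omega_j$. Its lower eigenvalue exceeds the ratio of these two numbers. The remaining part of $\psi_-$ costs $\Delta$, which is larger. Thus the $\sigma_-$ terms are at least $\Delta_*\|(\psi_-,b_-)\|^2$. Together with Eq.~(\ref{eq:Dgap}), this proves (ii).

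For (iii), take a torus of area $S$ and let the fields acquire the phase $e^{i\kk\cdot\boldsymbol\lambda}$ under each period $\boldsymbol\lambda$~\cite{NTW}. The estimates above do not depend on $\kk$. We expand $\psi_+=\sum_\pp c_\pp e^{i\pp\cdot\rr}$, where $\pp-\kk$ runs over the reciprocal lattice of the torus. With $\tilde\rho_j(\pp)=\int\rho_je^{-i\pp\cdot\rr}d^2r$, Eq.~(\ref{eq:zero}) becomes
\be
iS\,(p_x+ip_y)\,c_\pp=\sum_{j=1}^M\tilde\rho_j(\pp)\,b_{j+} .
\label{eq:fourier}
\ee
For a nonzero twist, the $M$ amplitudes $b_{j+}$ are free and determine $\psi_+$. For zero twist they obey the single constraint $\sum_jq_jb_{j+}=0$, while $c_{\mathbf 0}$ is free. The dimension is $M$ in both cases, and because of the gap the zero-energy spaces form a smooth bundle over the torus of twists.

Now map each zero-energy state to $(b_{1+},\dots,b_{M+})\in\mathbb C^M$. This map is periodic in $\kk$ and is invertible except at zero twist. Near $\kk=0$ we can use $(c_\kk,b_{2+},\dots,b_{M+})$ as smooth coordinates on the bundle, since $\tilde\rho_1(0)=q_1\neq0$. By Eq.~(\ref{eq:fourier}), the determinant of the map is then $iS(k_x+ik_y)/\tilde\rho_1(\kk)$. The determinant therefore has exactly one zero, with unit winding. The total winding of its zeros equals the Chern number up to a sign, so $|\mathcal C|=1$.

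For (iv), note that when $\Delta'=\Delta$ the solutions of $X_-=0$ with $\psi_+=b_{j+}=0$ are eigenstates of energy $\Delta$. They are the time-reversed partners of the states (\ref{eq:zero}). By (ii), the gap is then exactly $\Delta$ for $\Delta\le G$. That this cannot be exceeded follows from a standard perturbation argument. Let $H_0$ be any time-reversal invariant Hamiltonian and let $0\le Z\le\Delta$. If $H_0+Z$ has a gap wider than $\Delta$, this gap stays open along the path $H_0+Z-x(Z-\Delta/2)$, $0\le x\le1$, because $\|Z-\Delta/2\|\le\Delta/2$. The path ends at a time-reversal invariant operator, so the gap has $\mathcal C=0$. This completes the proof.

The limit in (iv) applies in particular to the planar scheme of Ref.~\cite{UC}, with $\Delta=2|V_z|$. Nonmagnetic cavities ($\Delta'=0$) also approach it: when the coupling is increased at fixed shape, $t_j^2$ grows in proportion to $\Omega_j$, and $\Delta_*\to\Delta$. If there is no Zeeman splitting at all, Eq.~(\ref{eq:square}) shows that the structure has two degenerate flat bands of opposite polarization and opposite Chern number, with a gap of at least $G$ above them.

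The gauge field is most easily seen for round cavities centered at points $z_j$. Let $Q_j(\rr)$ be the integral of $\rho_j$ over the disc of center $z_j$ and radius $|z-z_j|$. Then $\partial_+[Q_j/2\pi(z-z_j)]=\rho_j$, and Eq.~(\ref{eq:zero}) is equivalent to
\be
\psi_+=F(z)-\sum_j b_{j+}\,\frac{q_j-Q_j(\rr)}{2\pi(z-z_j)},
\label{eq:F}
\ee
where $F$ is meromorphic, with at most simple poles at the $z_j$ and residues $q_jb_{j+}/2\pi$. The sum vanishes outside the cavities, where $\psi_+=F$. On a torus, let $\vartheta(z)$ be the odd theta function with simple zeros at the periods. Then $F(z)\prod_j\vartheta(z-z_j)$ runs over all theta functions of order $M$ with the appropriate twist, which are the analytic parts of the lowest Landau level with $M$ flux quanta. Outside the cavities, the flat band is thus exactly this Landau level multiplied by one fixed function.

As an illustration, take the photon mass used in Ref.~\cite{UC}, for which $\alpha=0.76$~meV\,$\mu$m$^2$. Consider a square lattice of period $2~\mu$m, with $\rho\propto1-r^2/R^2$ for $r<R=0.9~\mu$m and $\Omega=2$~meV. Then $\eta=0.477$, $\alpha\mu=1.88$~meV and $t=3.4$~meV, which give $G=0.46$~meV. For $\Delta'=\Delta$, the gap equals the Zeeman splitting up to this value. For nonmagnetic cavities and the splitting $\Delta=2.42$~meV of Ref.~\cite{UC}, the gap is at least $0.46$~meV. Errors in the positions cause no broadening. Errors of size at most $\delta\Omega$ in Eq.~(\ref{eq:tuning}) move every level by at most $\delta\Omega$, and leave $\mathcal C$ unchanged as long as $2\,\delta\Omega$ is smaller than the gap.

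\section{The second scheme: array of single-mode cavities}
\label{sec:second}

The second configuration keeps only the $L$ mode of each cavity, whose amplitude we call $b_j$. The cavities are nonmagnetic, and no matching between two modes is required. The difficulty is that a radially polarized mode emits both circular polarizations. Its evanescent $\sigma_-$ field would reach the neighbors and give the band a dispersion. We remove this field exactly by choosing the coupling profile.

Define
\bea
&&\bar\alpha=\frac{\alpha_L+\alpha_T}{2},\qquad
\varepsilon=\frac{\alpha_L-\alpha_T}{\alpha_L+\alpha_T},\nonumber\\
&&\alpha_h=\bar\alpha(1-\varepsilon^2),\qquad
\xi^2=\frac{\alpha_h}{\Delta}.
\eea
We again set $\mathbf t_j=\alpha_L\nabla\rho_j$, but now require
\bea
\rho_j&=&\sqrt2\,(1-\xi^2\nabla^2)\,h_j,
\label{eq:profile2}\\
\Omega_{jL}&=&\alpha_L\|\rho_j\|^2-\Lambda_j,
\label{eq:tuning2}
\eea
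where $\Lambda_j=\alpha_h(\|h_j\|^2+\xi^2\|\nabla h_j\|^2)$. The real functions $h_j$ vanish outside the respective cavities, and $\int h_j\neq0$.

For a round cavity, Eq.~(\ref{eq:profile2}) is a single linear condition on the profile. Indeed, $h_j$ is proportional to the convolution of $\rho_j$ with the Bessel function $K_0(r/\xi)$. Outside the cavity, this convolution equals $K_0(r/\xi)\int\rho_j(r')I_0(r'/\xi)\,d^2r'$. It is therefore enough that the last integral vanish while $q_j\neq0$, which can be arranged with two concentric regions of opposite sign.

For any $\Delta>0$, this array has an isolated, exactly flat lowest band with one state per cavity and $|\mathcal C|=1$.

To see this, put $Y=\sum_jh_jb_j$ and $X_\pm=\partial_\pm\psi_\pm-(1-\xi^2\nabla^2)Y$. Completing the squares as in Eq.~(\ref{eq:square}) gives
\bea
H&=&\bar\alpha\|X_++\varepsilon X_-\|^2+\alpha_h\|X_-\|^2\nonumber\\
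&&+\,\Delta\|\psi_-\|^2-\sum_j\Lambda_j|b_j|^2 .
\label{eq:H2}
\eea
In terms of the shifted field $\chi=\psi_-+\xi^2\partial_+Y$, we have $X_-=\partial_-\chi-Y$. The second and third terms of Eq.~(\ref{eq:H2}) become
\be
\alpha_h\|\partial_-\chi-Y\|^2+\Delta\|\chi-\xi^2\partial_+Y\|^2 .
\ee
The cross terms cancel, because $\langle Y,\partial_-\chi\rangle=-\langle\partial_+Y,\chi\rangle$ and $\Delta\xi^2=\alpha_h$. The terms quadratic in $Y$ add up to $\sum_j\Lambda_j|b_j|^2$. Hence
\be
H=\bar\alpha\|\hat X+\varepsilon\,\partial_-\chi\|^2
+\alpha_h\|\nabla\chi\|^2+\Delta\|\chi\|^2,
\label{eq:square2}
\ee
with
\be
\hat X=\partial_+\psi_+-\sum_j\hat\rho_jb_j,\quad
\hat\rho_j=(1+\varepsilon-\xi^2\nabla^2)h_j .
\ee
The zero-energy states are given by $\chi=0$ and $\hat X=0$. The second equation is the one in Eq.~(\ref{eq:zero}) with the profiles $\hat\rho_j$, whose integrals $(1+\varepsilon)\int h_j$ do not vanish. The first gives $\psi_-=-\xi^2\partial_+Y$, which is confined to the cavities. The state counting, the Chern number and Eq.~(\ref{eq:F}) therefore carry over from Sec.~\ref{sec:first}.

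To bound the gap, we start from $\|\hat X\|\le\|\hat X+\varepsilon\partial_-\chi\|+|\varepsilon|\,\|\nabla\chi\|$. The Cauchy-Schwarz inequality and the identity $1/\bar\alpha+\varepsilon^2/\alpha_h=1/\alpha_h$ give
\be
H\ge\alpha_h\|\hat X\|^2+\Delta\|\chi\|^2 .
\ee
Let $\hat G$ be the constant (\ref{eq:G}) computed with $\alpha_h$ and $\hat\rho_j$. By Eq.~(\ref{eq:Dgap}), $H$ is at least $\min(\hat G,\Delta)$ times the squared distance of $(\psi_+,b,\chi)$ from the zero-energy space. The linear map from these variables to the physical ones $(\psi_+,b,\psi_-)$ has norm at most $1+\xi^2\sup_j\|\nabla h_j\|$. The gap $g$ thus obeys
\be
g\ge\frac{\min(\hat G,\Delta)}{\big(1+\xi^2\sup_j\|\nabla h_j\|\big)^2}>0 .
\ee

\section{Observables}
\label{sec:observables}

We now examine how the flat band appears in the emitted light. Let $g$ be the gap in either scheme and $P$ the projector on the band, and suppose that all modes have the same loss rate $\gamma$. A coherent pump of profile $f$ and frequency $\omega<g$ produces the steady-state amplitude
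\be
\frac{1}{\omega+i\gamma/2-H}\,f=\frac{Pf}{\omega+i\gamma/2}+f',
\quad\|f'\|\le\frac{\|f\|}{g-\omega}.
\ee
The lowest resonance is a single Lorentzian of width $\gamma$. Neither its position nor its width depends on the angle of incidence, on the position of the pump spot, or on the arrangement of the cavities. This is in contrast with a finite Hofstadter lattice, where each band is resolved into many lines~\cite{UC}.

For a Bravais lattice with unit-cell area $\mathcal A$ in the first scheme, the weight of the $\sigma_+$ plane wave $\kk$ in this resonance follows from Eq.~(\ref{eq:fourier}):
\be
W(\kk)=\frac{|\tilde\rho(\kk)|^2/k^2}{\mathcal A+\sum_\pp|\tilde\rho(\pp)|^2/p^2}.
\ee
It tends to one at normal incidence.

The strength of the gauge field can be read from a near-field image. Take a lattice of round cavities, one of which is at the origin, with positively oriented complex periods $\lambda_1$ and $\lambda_2$. A resonant plane wave of nonzero crystal momentum $\kk$ excites a function $F$ with one pole per cell. Since $F'/F$ is periodic, $F$ also has exactly one zero $z_0$ per cell. Integrating $zF'/F$ around the cell gives, up to a period,
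\be
z_0=\frac{\lambda_1\,\kk\cdot\boldsymbol\lambda_2-\lambda_2\,\kk\cdot\boldsymbol\lambda_1}{2\pi}
=-i\ell^2(k_x+ik_y),
\ee
where $2\pi\ell^2=\mathcal A$. Whenever $z_0$ lies outside the cavities, it is an optical vortex of the resonant field. As the pump is tilted, the vortex moves at right angles to $\kk$ by exactly $\ell^2k$. This is the relation between guiding center and momentum in a uniform field of magnetic length $\ell$.

Finally, we add a Kerr medium to the planar microcavity, between round cavities placed at arbitrary positions on a torus. We describe it by
\be
H_{\rm int}=\frac12\sum_{\sigma,\sigma'=\pm}\int d^2r\,U(\rr)\,
\hat a_\sigma^\dagger\hat a_{\sigma'}^\dagger\hat a_{\sigma'}\hat a_\sigma .
\ee
Here $\hat a_\sigma(\rr)$ is the field operator $\hat\psi_\sigma$ averaged around $\rr$ with a rotationally symmetric kernel of unit integral and small radius, which regularizes the contact interaction. The continuous function $U\ge0$ is not identically zero, and it vanishes within that radius of every cavity.

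For $N=M/2$ photons and any strength of $U$, there are exactly two ground states. They have zero energy, and outside the cavities their wavefunctions are
\be
\Theta\Big(\sum_a\zeta_a\Big)\,
\frac{\prod_{a<b}\vartheta(\zeta_a-\zeta_b)^2}{\prod_{a,j}\vartheta(\zeta_a-z_j)},
\label{eq:Laughlin}
\ee
where $\zeta_a$ are the complex coordinates of the photons and $\Theta$ is one of two center-of-mass theta functions.

The proof adapts the usual argument for contact interactions~\cite{Laughlin,KM,ideal}. Both the single-photon Hamiltonian and $H_{\rm int}$ are nonnegative, so a zero-energy state must be annihilated by each of them. The first condition puts every photon in the flat band. By Eq.~(\ref{eq:F}), the state is then described by a symmetric function $F(\zeta_1,\dots,\zeta_N)$, meromorphic in each argument with at most simple poles at the $z_j$. Where $U>0$, the operator $\hat a_-$ annihilates such a state. There, by the mean value property of analytic functions, $\hat a_+$ sets one argument of $F$ equal to $z$. The second condition is therefore $F(z,z,\zeta_3,\dots)=0$ for $z$ in an open set, and hence for all $z$.

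After multiplication by $\prod_{a,j}\vartheta(\zeta_a-z_j)$, the zero-energy states are thus in one-to-one correspondence with the symmetric lowest-Landau-level wavefunctions at $M$ flux quanta that vanish when two particles meet. For $M=2N$, these form a two-dimensional space spanned by the $\nu=1/2$ Laughlin states~\cite{HR}, which proves Eq.~(\ref{eq:Laughlin}). For fewer photons, the same correspondence gives all the quasihole states. No projection on the flat band was made, so the result holds even when the interaction is large compared with $g$.

\section{Conclusions}

We have given two cavity-array configurations in which photons occupy an isolated, exactly flat Chern band, with one artificial flux quantum per cavity. Compared with the polarization-based schemes of Ref.~\cite{UC} and with later photonic lattices, the band has no dispersion, survives positional disorder, and requires neither tunneling phases nor a large Zeeman splitting. In the first configuration the gap attains its upper limit $\Delta$. In both, the Laughlin states are exact ground states of the interacting system.

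These results are exact for the coupled-mode Hamiltonians written above, which assume a parabolic planar dispersion and a uniform planar cutoff. We have not solved Maxwell's equations for a specific device, and we have not proved a many-body gap that is uniform in the number of photons. Both questions remain open.

\appendix
\section{Mode structure of the waveguide loops}

Keeping only one or two modes per cavity could be a concern, since the other modes normally shift and broaden a flat band. Here we describe a cavity for which they do not.

Take a waveguide of length $L$, bent into a simple closed curve and interrupted by a reflector at one point. A second-order grating couples its two counter-propagating waves to each other and to the planar mode. In the standard coupled-wave theory of a symmetric grating~\cite{DFB}, one standing wave $u(s)$ radiates vertically, while the other one, $d(s)$, is dark. The group velocity $v$ couples the two through a derivative along the guide. We tune the dark band edge to the $\sigma_+$ cutoff and the bright band edge to the detuning $\Omega>0$ required in the main text. The Hamiltonian of the guide is then
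\be
\int_0^L\!ds\,\Big[\Omega|u|^2+2v\,\mathrm{Re}\,(d^*\partial_su)
-2\tau\,\mathrm{Re}\,(u^*\,\mathbf n\cdot\bar\E)\Big].
\ee
The field $\bar\E$ is $\E$ averaged over the width of the guide with a symmetric kernel $w$, and $\mathbf n(s)$ is the polarization of the radiated light. The reflector is positioned so that $d(0)=d(L)=0$.

We expand $u$ in the normalized functions proportional to $\cos(n\pi s/L)$, $n\ge0$, and $d$ in those proportional to $-\sin(n\pi s/L)$, $n\ge1$. The uniform bright mode $u=b/\sqrt L$ has no dark partner and is the cavity mode of the main text. If $\mathbf n$ is the outward normal to the loop, Gauss' theorem turns its coupling into
\be
-2\alpha_L\,\mathrm{Re}\,b^*\langle\rho,\nabla\cdot\E\rangle,\qquad
\rho=\frac{\tau}{\alpha_L\sqrt L}\;w*\mathbf 1_{\rm in},
\ee
where $\mathbf 1_{\rm in}$ is the indicator function of the interior of the loop. This is an $L$ mode. A second guided mode on the same curve, with $\mathbf n$ along the tangent, gives a $T$ mode by Stokes' theorem. The two modes have the same $\rho$ if their couplings $\tau$ are in the ratio $\alpha_L/\alpha_T$. Equation~(\ref{eq:profile}) then holds for a loop of any shape.

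We now keep all the modes with $n\ge1$. Let $\mathbf u$ and $\mathbf d$ collect their bright and dark amplitudes in all the guides, and let $\Psi$ denote the variables of the main text, with $\Delta'=0$. On $(\Psi,\mathbf u,\mathbf d)$, the full Hamiltonian is
\be
H_{\rm full}=
\begin{pmatrix}H&K^\dagger&0\\ K&\hat\Omega&\Gamma\\ 0&\Gamma&0\end{pmatrix}.
\ee
The diagonal matrix $\Gamma$ has entries $n\pi v/L$, the smallest of which we call $\delta$. The diagonal matrix $\hat\Omega$ contains the bright band edges, which lie in an interval $[\Omega_{\min},\Omega_{\max}]$. The operator $K$ couples the planar field to the bright modes. We use only the fact that it is bounded, so the argument applies to both schemes.

For a zero-energy state, the last row gives $\mathbf u=0$. The first row then gives $H\Psi=0$, and the second gives $\mathbf d=-\Gamma^{-1}K\Psi$. The flat band is therefore in one-to-one correspondence with that of $H$, with the same planar fields and the same Chern number.

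The band also remains isolated. At an energy $\omega\neq0$ for which $\Gamma^2+\omega(\hat\Omega-\omega)$ is bounded below by a positive number, $\mathbf u$ and $\mathbf d$ can be eliminated. Then $H_{\rm full}-\omega$ is invertible if and only if $H-\omega(1+B_\omega)$ is, where
\be
B_\omega=K^\dagger\big[\Gamma^2+\omega(\hat\Omega-\omega)\big]^{-1}K\ge0 .
\ee
For $\omega<0$ with $|\omega|(\Omega_{\max}+|\omega|)<\delta^2$, the operator $H-\omega(1+B_\omega)$ is strictly positive. For $0<\omega\le\Omega_{\min}$ we have $B_\omega\le\|K\|^2/\delta^2$. If in addition $\omega(1+\|K\|^2/\delta^2)<g$, the diagonal block of $H-\omega(1+B_\omega)$ on the flat band is strictly negative, and the block on its complement is strictly positive. The Schur complement of the first block is then strictly positive, so the operator is invertible. Hence $\omega=0$ is the only point of the spectrum of $H_{\rm full}$ in the interval $(-g_-,g_+)$, with
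\bea
g_+&=&\min\Big\{\Omega_{\min},\ \frac{g}{1+\|K\|^2/\delta^2}\Big\},\\
g_-&=&\frac12\Big(\sqrt{\Omega_{\max}^2+4\delta^2}-\Omega_{\max}\Big).
\eea
For $L=6~\mu$m and a group index of 4, $\delta\simeq26$~meV. A coupling $\|K\|\le5$~meV then lowers the bound on the gap by less than 4\%.

The Laughlin states remain exact zero-energy eigenstates of this extended model, because the Kerr medium acts only on the planar field. They are no longer its ground states, since the guides also have modes below $-g_-$.

\end{document}
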